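\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{re}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\sm}{\mathsf m}
\newcommand{\sS}{\mathsf S}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{SOBOLEV WELL-POSEDNESS OF THE MHD BOUNDARY LAYER EQUATIONS ACROSS ZEROS OF THE MAGNETIC FIELD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} The known Sobolev theory of the two-dimensional MHD boundary layer equations requires that the tangential magnetic field $h$ never vanish. We prove local well-posedness in weighted Sobolev spaces for large data whose field may vanish or change sign, provided that the tangential velocity $u$ satisfies $|\partial_yu|>|\partial_yh|$ at the zeros of $h$. Zeros on the wall are allowed when the viscosity equals the resistivity. In that case we also show that the threshold is sharp for the linearized equations: the opposite strict inequality can cause ill-posedness, even when $u$ is monotone.

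\section{Introduction}

We consider the boundary layer of a plane, incompressible, conducting fluid along a perfectly conducting wall, when the hydrodynamic and magnetic Reynolds numbers are large and comparable. Let $\Omega=\T\times\R^+$ with $\T=\R/2\pi\mathbb Z$, and let $(u,v)$ and $(h,g)$ be the velocity and the magnetic field in the layer. They satisfy
\begin{equation}\label{mhd}
\begin{cases}
u_t+uu_x+vu_y-hh_x-gh_y=\mu u_{yy},\\
h_t+uh_x+vh_y-hu_x-gu_y=\kappa h_{yy},\\
u_x+v_y=0,\qquad h_x+g_y=0,
\end{cases}
\end{equation}
with constants $\mu,\kappa>0$, together with
\begin{equation}\label{bc}
(u,v,h_y,g)|_{y=0}=0,\qquad \lim_{y\to\infty}(u,h)=(u_\infty,h_\infty),\qquad (u,h)|_{t=0}=(u_0,h_0).
\end{equation}
The outer flow is uniform, and $h_\infty\ne0$. We write $Z=(u,h)$, and define $Z_0$ and $Z_\infty$ accordingly.

When $h\equiv0$, system \eqref{mhd} is the Prandtl equation. Oleinik solved it under the monotonicity condition $u_y>0$, see \cite{OS}. Energy proofs in Sobolev spaces were given in \cite{AWXY,MW}, and Wang, Xie and Yang \cite{WXY} extended the method of \cite{AWXY} to compressible flow. Without monotonicity, the linearized equation can be ill-posed in Sobolev spaces \cite{GD}.

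The corresponding questions for MHD boundary layers were listed as open in \cite{OS}. G\'erard-Varet and Prestipino \cite{GP} found a stabilizing effect of the magnetic field at the linear level. Liu, Xie and Yang \cite{LXY} proved that \eqref{mhd} is well-posed in Sobolev spaces, with no monotonicity, if $h_0$ is bounded away from zero. The same hypothesis is made in the non-resistive and inviscid theories \cite{LWXY,LX}; see \cite{ZW} for a recent account. For fields that may vanish, Li and Yang \cite{LY} proved well-posedness in the Gevrey class $3/2$. Linear ill-posedness was shown in \cite{LXY2} when the field degenerates to high order at a critical point of the velocity.

These works leave open whether a shear in the velocity can restore well-posedness in finite regularity where the field vanishes. The question arises for every layer in which the field reverses direction, and to our knowledge no Sobolev result covers such a layer. We show that the answer is decided by a comparison of the two shears at the zeros of $h$.

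Let $H^m_1$ be the space of functions $f$ such that $(1+y)\partial^\gamma f\in L^2$ for $|\gamma|\le m$.

\medskip
\underline{\bf Main assumptions (H) on the initial data}:
\begin{enumerate}
\item[(H1)] For an integer $n$, we have $Z_0-Z_\infty\in H_1^{6n+8}(\Omega)$, and the compatibility conditions hold up to order $2n+1$ (see Subsection 4.1).
\item[(H2)] $|\partial_yu_0|>|\partial_yh_0|$ at every point of $\overline\Omega$ where $h_0=0$.
\item[(H3)] Either $\mu=\kappa$, or $h_0$ has no zero on the wall $\{y=0\}$.
\end{enumerate}

\begin{thm}\label{main}
There is an absolute constant $n_*$ with the following property. If (H) holds with $n\ge n_*$, then for some $T>0$ the problem \eqref{mhd}--\eqref{bc} has a unique solution with
\[
Z-Z_\infty\in H^n_1((0,T)\times\Omega).
\]
The time $T$ and the norm of the solution are uniform for the data satisfying (H1) in an $H_1^{6n+8}$ neighborhood of $Z_0$. Any two of these solutions satisfy
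\begin{equation}\label{lip}
\sum_{i=0,1}\|(1+y)\partial_y^i(Z-Z')\|_{L^2((0,T)\times\Omega)}\le C\|Z_0-Z_0'\|_{H^2_1(\Omega)}.
\end{equation}
\end{thm}

By interpolation, the solution depends continuously on the data in $H_1^{n-1}$. The second result shows that the inequality in (H2) cannot be reversed. Recall that a shear flow $Z^s(t,y)$ solves \eqref{mhd} if its two components solve heat equations.

\begin{thm}\label{sharp}
Let $\mu=\kappa$. Let $Z^s$ be a shear solution with $Z^s-Z_\infty\in H^m_1((0,1)\times\Omega)$ for all $m$. Suppose that near some $y_0>0$,
\[
Z^s(0,y)=\big(u_*+\alpha(y-y_0),\ \beta(y-y_0)\big),\qquad |\beta|>|\alpha|.
\]
Let $\cL$ be the linearization of \eqref{mhd} at $Z^s$. For every $m$ there are times $T_k\to0$ and smooth functions $\dot Z^k$, satisfying the homogeneous boundary conditions, such that
\[
\|\dot Z^k(0)\|_{H^m_1(\Omega)}+\|\cL\dot Z^k\|_{H^m_1((0,T_k)\times\Omega)}\to0,\qquad
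\|\dot Z^k\|_{L^2((0,T_k)\times\Omega)}\to\infty .
\]
\end{thm}

\begin{re}
(1) Nothing is assumed about the shape of the zero set of $h_0$ or the order of vanishing. The velocity is unrestricted where $h_0\neq0$, and there is no smallness condition. If $h_0$ has no zeros, (H2) and (H3) are void and the structural hypothesis is that of \cite{LXY}. That paper needs less regularity and allows general outer flows.

(2) All compatibility conditions hold if $Z_0=(c_1y,c_2)$ near the wall, with constants $c_1,c_2$. Taking $c_2h_\infty<0$ gives reversed fields. Taking $c_2=0$ and $c_1\ne0$ gives fields that vanish in a whole strip along the wall.

(3) The velocity in Theorem \ref{sharp} may be strictly increasing. Hence Oleinik's condition alone does not give linear well-posedness of \eqref{mhd}. The threshold agrees with the formal analysis of Chen and Morrison \cite{CM}, who found that the tearing mode is suppressed when the flow shear exceeds the magnetic shear at the null.

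(4) We do not treat equality in (H2), the case $h_\infty=0$, or zeros on the wall when $\mu\ne\kappa$. Theorem \ref{sharp} concerns only the linearized equations.
\end{re}

Let us describe the method. The starting point is the cancellation used in \cite{AWXY,WXY}. For a monotone background, a perturbation $\dot u$ defines a normal displacement $\dot u/u_y$, and the equation for the $y$-derivative of this displacement no longer contains the normal velocity. In \cite{LXY} the displacement is obtained instead by dividing the perturbed magnetic potential by $h$. Neither choice works near a zero of $h$: the second is undefined, and the first does not cancel the Lorentz force.

We therefore write $\dot u=u_y\xi+\tilde u$, where the displacement $\xi$ solves an auxiliary parabolic equation of the type introduced in \cite{DG,LY}. This gives a local system for four unknowns, one of which is $\xi_y$. Its transport speeds are $u$ and $u\pm h$, and its coupling terms cost $2/3$ of a derivative in $x$. Shear and diffusion together gain exactly $2/3$ of a derivative, so the coupling is critical, and it is not small.

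The main point is that (H2) makes all three speeds monotone in the same direction. One Fourier multiplier then serves all components, and it yields the gain with an \emph{arbitrarily large constant}. Multipliers of this kind come from the study of Couette flow \cite{BVW,DWZ}, and subellipticity was used for the monotone Prandtl equation in \cite{LWX}. At the wall we use instead that $h_y$ vanishes there, which makes the coupling almost triangular. The resulting linear estimate loses no derivative. So we keep the zero-th order approximate solution of \cite{WXY}, in a simpler form, but a parabolic regularization replaces the Nash--Moser iteration.

Section 2 contains notation and a commutator lemma. The linearized system is estimated in Section 3. Theorem \ref{main} is proved in Section 4, and Theorem \ref{sharp} in Section 5.

\section{Preliminaries}

Let $T\le1$. We write $\|\cdot\|$ for the $L^2$ norm in space and time, and $|\cdot|_2$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product at a fixed time. Set
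\[
\|f\|_w=\|(1+y)f\|,\qquad \|f\|_X=\|f\|_w+\|f_y\|_w,\qquad \partial_y^{-1}f=\int_0^yf\,dy'.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{hardy}
\sup_y|\partial_y^{-1}f|\le\|(1+y)f\|_{L^2_y}.
\end{equation}
With $\mathsf N=\diag(\mu,\kappa)$, system \eqref{mhd} reads $Z_t-\mathsf NZ_{yy}+Q(Z,Z)=0$, where
\[
Q(Z,Z')=\cA(Z)Z'_x-\cA(\partial_y^{-1}Z_x)Z'_y,\qquad
\cA(Z)=\begin{pmatrix}u&-h\\-h&u\end{pmatrix}.
\]
By \emph{the wall conditions} for a pair $(u,h)$ we mean $u=h_y=0$ on $y=0$.

Let $(k,\eta)$ be the Fourier variables on $\T\times\R$. We identify a symbol with its multiplier. For a parameter $\rho\ge1$, let $\Lambda$ be the multiplier with symbol
\[
\lambda(k)=(\rho^6+k^2)^{1/6}.
\]
Then
\begin{equation}\label{lam}
|k|\le\lambda^3,\qquad \rho\le\lambda\le\rho+|k|\lambda^{-2}\le\rho+|k|^{1/3}.
\end{equation}
An operator $B$ has \emph{order $r$} if $\Lambda^{a}B\Lambda^{-a-r}$ is bounded on $L^2$, uniformly in $\rho$. Here $a$ and $r$ range over a fixed bounded interval, large enough for the finitely many uses below. Thus $\partial_x$ has order $3$. We write $\sm\in S^r$ if, uniformly in $\rho$ and $(k,\eta)\in\R^2$,
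\[
|\partial_k\sm|\le C\lambda^{r-3},\qquad |\partial_\eta^i\sm|\le C\lambda^{r-3i/4}\quad(i=0,1,2).
\]

\begin{lem}\label{calc}
There is an absolute integer $n_0\geq 5$ such that the following holds. Let $\sm\in S^r$, and let $c$ be the sum of a constant and a compactly supported $C^{n_0-3}$ function.
\begin{enumerate}
\item[(i)] Multiplication by $c$ has order $0$.
\item[(ii)] $[\sm,c]+ic_y\,\partial_\eta\sm$ has order $r-\frac32$. In particular, $[\sm,c]$ has order $r-\frac34$.
\item[(iii)] If $\sm$ does not depend on $\eta$, then $[\sm,c]$ has order $r-3$.
\end{enumerate}
Statements (i) and (iii) hold for each fixed $y$. They therefore also hold on $\Omega$, with no condition on the support of $c$.
\end{lem}

\begin{proof}
The function $\lambda^3$ is $1$-Lipschitz and at least $1$. So the ratio $\lambda(k+k')/\lambda(k)$ and its inverse are at most $(1+|k'|)^{1/3}$. Taylor's formula then gives, for a fixed $N$,
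\[
|\sm(k+k',\eta+\eta')-\sm(k,\eta)-\eta'\partial_\eta\sm(k,\eta)|\le C(1+|k'|+|\eta'|)^N\lambda(k)^{r-3/2}.
\]
If $\sm$ does not depend on $\eta$, the exponent $r-\frac32$ can be replaced by $r-3$. The Fourier kernel of the operator in (ii) or (iii) is $\hat c(k',\eta')$ times the expression inside the absolute value. For $n_0$ large, $\hat c$ is integrable against all the polynomial weights that occur. Young's inequality gives (ii) and (iii), and (i) follows in the same way.
\end{proof}

\section{Estimate of the linearized system}

The zero set of $h_0$ is compact, since $h_\infty\neq0$. By (H2) it is contained in $\cO=\cO_+\cup\cO_-$, where $\cO_\pm$ are bounded, relatively open subsets of $\overline\Omega$ on which
\[
\pm\partial_yu_0-|\partial_yh_0|\ge2\sigma
\]
for some $\sigma>0$. If $\mu\ne\kappa$, we take $\cO$ at positive distance from the wall, which (H3) allows. Fix a smooth function $0\le\theta\le1$ that vanishes near the zeros of $h_0$, and such that $1-\theta$ has compact support in $\cO$. After decreasing $\sigma$, we have $|h_0|\ge2\sigma$ on $\supp\theta$. Put $\mathcal K_\pm=\cO_\pm\cap\supp(1-\theta)$, and fix neighborhoods $\mathcal U_\pm$ of $\mathcal K_\pm$ that are relatively compact in $\cO_\pm$.

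A background $Z=(u,h)$ on $[0,T]\times\overline\Omega$ is called \emph{$M$-admissible} if
\begin{equation}\label{adm}
\begin{gathered}
\|Z\|_{C^{n_0}}+\sup_{t,x}\sum_{|\gamma|\le2}\|(1+y)\partial^\gamma Z_y\|_{L^2_y}\le M,\qquad h_y|_{y=0}=0,\\
\pm u_y-|h_y|\ge\sigma\ \text{ on }\cO_\pm,\qquad |h|\ge\sigma\ \text{ on }\supp\theta .
\end{gathered}
\end{equation}
It need not solve any equation. For $\eps\ge0$, consider the regularized principal part of the linearization,
\[
\cL^\eps_Z\dot Z=\dot Z_t+\cA(Z)\dot Z_x-\cA(\partial_y^{-1}\dot Z_x)Z_y-\mathsf N\dot Z_{yy}-\eps\dot Z_{xx}.
\]
The dot marks a perturbation, not a time derivative. Let $\mathcal E_T$ be the space of pairs $\dot Z=(\dot u,\dot h)$ that vanish at $t=0$, satisfy the wall conditions, and for which $\dot Z,\dot Z_t,\dot Z_{xx},\dot Z_{yy}$ have finite $\|\cdot\|_w$ norm.

\begin{thm}\label{lin}
For all $M,\tau>0$ there are $T_\tau,\eps_\tau>0$ such that
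\[
\|\dot Z\|_X\le\tau\|\cL^\eps_Z\dot Z\|_w
\]
whenever $T\le T_\tau$, $0\le\eps\le\eps_\tau$, $Z$ is $M$-admissible and $\dot Z\in\mathcal E_T$.
\end{thm}

The case $\eps=0$ follows by letting $\eps\to0$, so we assume $\eps>0$. By density we may assume that $\dot Z$ is smooth and vanishes near $t=0$. To see the density, extend $\dot u$ oddly and $\dot h$ evenly in $y$, translate in time, and mollify. Put
\[
F=(F_1,F_2)=\cL^\eps_Z\dot Z,\qquad \cR=\|F\|_w+\|\dot Z\|_X .
\]
We shall choose first a small $\delta>0$, then a large $\rho$ depending on $\delta$, and we always assume
\begin{equation}\label{par}
T\le\rho^{-9/4},\qquad \eps\le\rho^{-3}.
\end{equation}
Constants $C$ are independent of $\delta,\rho,T,\eps$. Constants $C_\delta$ may depend on $\delta$, but not on $\rho,T,\eps$.

Multiplying the equation by $(1+y)^2\dot Z$ and using \eqref{hardy}, we get $\eps\|\dot Z_x\|_w^2\le C(\|\dot Z_x\|_w+\cR)\cR$. Hence
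\begin{equation}\label{epsx}
\eps\|\dot Z_x\|_w\le C\cR .
\end{equation}

\subsection{The good unknowns}

Let $(\dot\psi,\dot a)=\partial_y^{-1}\dot Z$, $F_3=\partial_y^{-1}F_2$ and $L_\nu=\partial_t+u\partial_x-\nu\partial_y^2-\eps\partial_x^2$. Then
\begin{equation}\label{abc}
\begin{cases}
L_\mu\dot u-h\dot h_x=u_y\dot\psi_x-h_y\dot a_x+F_1,\\
L_\kappa\dot h-h\dot u_x=h_y\dot\psi_x-u_y\dot a_x+F_2,\\
L_\kappa\dot a=h\dot\psi_x+F_3 .
\end{cases}
\end{equation}
The last equation is the integral of the second, because $\dot h_y=0$ on the wall. For any function $\xi$, define
\begin{equation}\label{good}
\tilde Z=(\tilde u,\tilde h)=\dot Z-\xi Z_y,\qquad \phi=\xi_y,\qquad \tilde a=\dot a-h\xi,\qquad e=L_\kappa\xi-\dot\psi_x .
\end{equation}
Substitution in \eqref{abc} gives
\begin{equation}\label{four}
\begin{cases}
L_\mu\tilde u-h\tilde h_x=-h_y\tilde a_x+(\mu-\kappa)u_y\phi_y-u_ye+F_1+r_1,\\
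L_\kappa\tilde h-h\tilde u_x=-u_y\tilde a_x-h_ye+F_2+r_2,\\
L_\kappa\phi=\tilde u_x+u_{xy}\xi+e_y,\\
L_\kappa\tilde a=F_3-he-[L_\kappa,h]\xi .
\end{cases}
\end{equation}
Here
\[
r_1=(hh_{xy}-h_xh_y)\xi-[L_\mu,u_y]\xi,\qquad r_2=(hu_{xy}-h_xu_y)\xi-[L_\kappa,h_y]\xi,
\]
and $[L_\nu,c]\xi=(L_\nu c)\xi-2\nu c_y\phi-2\eps c_x\xi_x$. If $\xi=0$ on the wall, then $\tilde u=\tilde h_y=\tilde a=0$ there, since $h_y|_{y=0}=0$.

We use two displacements. The first, $\xi^\sharp=\dot a/h$, is that of \cite{LXY} and is defined on $\supp\theta$. The second solves
\begin{equation}\label{aux}
L_\kappa\xi^\flat=\chi_*(y)\dot\psi_x\ \text{ in }\Omega,\qquad \xi^\flat|_{y=0}=0,\qquad \xi^\flat|_{t=0}=0,
\end{equation}
where $\chi_*$ is a fixed compactly supported cutoff equal to $1$ on $\cO$. The corresponding quantities \eqref{good} carry the same superscripts.

\begin{lem}[Away from the zeros]\label{away}
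$\|\theta\tilde Z^\sharp\|_w+\|\theta\tilde Z^\sharp_y\|_w\le CT^{1/2}\cR$.
\end{lem}

\begin{proof}
We drop the superscript and work on $\supp\theta$. There
\[
\tilde a=0,\qquad \phi=\tilde h/h,\qquad he=F_3-[L_\kappa,h]\xi.
\]
By \eqref{hardy} and \eqref{epsx}, the functions $\xi$, $\eps\xi_x$ and $F_3$ are bounded by $C\cR$ in $L^2_{t,x}L^\infty_y$. It follows that $\tilde Z,\tilde Z_y,\eps\tilde Z_x,\phi,\phi_y$ are bounded by $C\cR$ in the norm $\|\cdot\|_w$.

In the first two equations of \eqref{four}, every occurrence of $\xi$, $\eps\xi_x$ or $F_3$ is multiplied by some $\partial^\gamma Z_y$ with $|\gamma|\le2$. So their right-hand sides are bounded by $C\cR$ in $\|\cdot\|_w$. Multiply these equations by $\theta^2(1+y)^2\tilde Z$. The matrix $\cA(Z)$ is symmetric and the boundary terms vanish, so
\[
\sup_t|(1+y)\theta\tilde Z|_2^2+\|\theta\tilde Z_y\|_w^2\le C\cR\|\theta\tilde Z\|_w\le C\cR T^{1/2}\sup_t|(1+y)\theta\tilde Z|_2 .
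\]
The lemma follows.
\end{proof}

\subsection{Subelliptic estimates}

For $\xi=\xi^\flat$ we have $e=0$ in $\cO$. The principal part of \eqref{four} is then the following operator on $W=(W_1,\dots,W_4)$:
\[
\cP W=W_t+\mathbb AW_x-\mathbb NW_{yy}-\eps W_{xx}+\mathcal CW,
\]
where $\mathbb A=\diag(\cA(Z),u,u)$, $\mathbb N=\diag(\mu,\kappa,\kappa,\kappa)$ and
\[
\mathcal CW=\big(h_y\partial_xW_4+(\kappa-\mu)u_y\partial_yW_3,\ \ u_y\partial_xW_4,\ \ -\partial_xW_1,\ \ -2\kappa h_yW_3\big).
\]
The eigenvalues of $\mathbb A_y$ are $u_y$ and $u_y\pm h_y$. Hence $\pm\mathbb A_y\ge\sigma$ on $\cO_\pm$. We apply $\cP$ only to functions supported in $\cO$. We may thus cut off its coefficients for large $y$ and extend them to $y<0$, so that Lemma \ref{calc} applies.

For $0\le j\le6$, set
\[
\sS_j=\Lambda^{-j}\diag(1,1,\Lambda^{-1},\Lambda),\qquad \cD(V)=\|\Lambda V\|+\|V_y\|+\eps^{1/2}\|V_x\| .
\]
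In the next two lemmas $W|_{t=0}=0$, and
\begin{equation}\label{dec}
\cP W=G^0+\partial_yG^1+\eps^{1/2}\partial_xG^2+(0,0,0,G^3),\qquad G^1|_{y=0}=0 .
\end{equation}
We put $\Gamma_j=\|\Lambda^{-1}\sS_jG^0\|+\|\sS_jG^1\|+\|\sS_jG^2\|$.

\begin{lem}[Interior estimate]\label{int}
Let $W$ and the $G^i$ be supported in $\mathcal U_\pm\cap\{y\ge\delta/4\}$. If $\rho$ is large, then
\[
\cD(\sS_jW)\le C_\delta\big(\Gamma_j+\rho^{-1/8}(\|G^3\|+\|G^3_y\|)\big).
\]
\end{lem}

\begin{proof}
The proof has four steps. We extend $W$ by zero to $\T\times\R$. Let $K\ge1$ be a constant to be chosen. In this proof, $C_K$ may depend on $K$ and $\delta$.

(1) {\it The multiplier.} With the sign of $\mathcal U_\pm$, define
\[
\sm=\exp\Big[\pm\frac{k}{\lambda^3}\Big(K\arctan\frac\eta\lambda+\arctan\frac\eta{\lambda^{3/4}}\Big)\Big].
\]
Both $\sm$ and $1/\sm$ belong to $S^0$, and $k\,\partial_\eta\log\sm=\pm(Kq_1^2+q_2^2)$, where
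\[
q_1=\frac{k\lambda^{-2}}{(1+\eta^2\lambda^{-2})^{1/2}}\in S^1,\qquad
q_2=\frac{k\lambda^{-15/8}}{(1+\eta^2\lambda^{-3/2})^{1/2}}\in S^{9/8}.
\]
Put $\mathsf M=\sm\sS_j$ and $V=\mathsf MW$. We apply $\mathsf M$ to \eqref{dec} and pair the result with $V$.

(2) {\it The transport term.} The multiplier $\mathsf M$ is scalar on each block of $\mathbb A$. So Lemma \ref{calc}(ii) gives
\[
\mathsf M\mathbb AW_x=\mathbb AV_x\pm\mathbb A_y(Kq_1^2+q_2^2)V+BV,
\]
with $B$ of order $3/2$. Choose a cutoff $0\le\chi\le1$ supported in $\cO_\pm\cap\{y>0\}$ and equal to $1$ on $\mathcal U_\pm\cap\{y\ge\delta/4\}$. Choose $C_0$ so large that
\[
\mathbb E=\pm\mathbb A_y+C_0(1-\chi)\ge\sigma\quad\text{everywhere}.
\]
Since $\chi W=W$, we have $(1-\chi)q_i^2V=[q_i^2\mathsf M,\chi]\mathsf M^{-1}V$. The operator on the right has order at most $\frac94-\frac34=\frac32$. The same is true of $[\mathbb E,q_i]q_i$. Writing $\mathbb Eq_i^2=q_i\mathbb Eq_i+[\mathbb E,q_i]q_i$, we obtain
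\begin{equation}\label{pos}
\operatorname{Re}\langle\mathsf M\mathbb AW_x,V\rangle\ge\sigma K|q_1V|_2^2+\sigma|q_2V|_2^2-C_K\rho^{-1/2}|\Lambda V|_2^2 .
\end{equation}

(3) {\it The coupling.} For a coefficient $c$, Lemma \ref{calc}(ii) yields
\[
|\sm\Lambda^r(cf)|_2\le(\|c\|_{L^\infty}+C_K\rho^{-3/4})\,|\sm\Lambda^rf|_2 .
\]
Apply this to each entry of $\mathcal C$ and use $|k|\le\lambda^3$. The weights in $\sS_j$ give
\[
|\Lambda^{-1}\mathsf M\mathcal CW|_2\le(C_1+C_K\rho^{-3/4})\big(|\Lambda V|_2+|V_y|_2\big),
\]
where $C_1$ \emph{does not depend on $K$}. Let $\nu=\min(\mu,\kappa)$. Once $\rho$ is large in terms of $K$ and $\delta$, it follows that
\begin{equation}\label{ener}
\frac12\frac d{dt}|V|_2^2+\frac\nu2|V_y|_2^2+\eps|V_x|_2^2+\sigma K|q_1V|_2^2+\sigma|q_2V|_2^2
\le C_2|\Lambda V|_2^2+|\langle\mathsf M\cP W,V\rangle|,
\end{equation}
with $C_2\geq1$ independent of $K$.

(4) {\it Choice of $K$.} Let $d^2=\lambda^2+\eta^2+\eps k^2+\lambda^{9/4}(1+\eta^2)^{-1}$. We claim that, for suitable $K$, large $\rho$ and some $c_0>0$,
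\begin{equation}\label{symb}
T^{-1}+\frac\nu2\eta^2+\eps k^2+\sigma Kq_1^2+\sigma q_2^2-C_2\lambda^2\ge c_0d^2 .
\end{equation}
If $|k|\le\rho^3$, then $T^{-1}\ge\rho^{9/4}\ge\frac12\lambda^{9/4}$, and \eqref{symb} holds for large $\rho$. If $|k|\ge\rho^3$, then $k^2\ge\lambda^6/2$, so $q_2^2\ge\frac12\lambda^{9/4}(1+\eta^2)^{-1}$. Moreover, with $\vartheta=1+\eta^2\lambda^{-2}$,
\[
\frac\nu4\eta^2+\sigma Kq_1^2\ge\lambda^2\Big(\frac\nu4(\vartheta-1)+\frac{\sigma K}{2\vartheta}\Big)\ge\lambda^2\Big(\sqrt{\nu\sigma K/2}-\frac\nu4\Big).
\]
We fix $K$ so that the last bracket exceeds $2C_2$. This proves \eqref{symb}.

Multiply \eqref{ener} by $e^{-2t/T}$ and integrate over $(0,T)$. By \eqref{symb},
\[
\|dV\|\le C\|d^{-1}\mathsf M\cP W\|.
\]
The symbol $d$ dominates $\lambda$, $|\eta|$ and $\eps^{1/2}|k|$, and $\lambda/d\le\rho^{-1/8}(1+\eta^2)^{1/2}$. Since $\sm$ is bounded above and below, the lemma follows from \eqref{dec}.
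\end{proof}

\begin{lem}[Estimate at the wall]\label{wall}
Let $\mu=\kappa$. Let $W$ be supported in $\mathcal U_\pm\cap\{y\le\delta\}$, with
\[
W_1=\partial_yW_2=\partial_yW_3=W_4=0\quad\text{on }y=0.
\]
If $\delta$ is small and $\rho$ is large, then
\[
\cD(\sS_jW)\le C\big(\Gamma_j+\rho^{-j}\|G^3\|\big),
\]
with $C$ independent of $\delta$.
\end{lem}

\begin{proof}
All norms are taken on $y>0$. We absorb $G^3$ into $G^0$, which increases $\Gamma_j$ by at most $\rho^{-j}\|G^3\|$.

(1) {\it One block.} Let $\mathbb B$ be $\cA(Z)$ or $u$. Let $P$ be supported in $\mathcal U_\pm$, vanish at $t=0$, and satisfy a Dirichlet or Neumann condition in each component. Suppose
\[
P_t+\mathbb BP_x-\kappa P_{yy}-\eps P_{xx}=J^0+\partial_yJ^1+\eps^{1/2}\partial_xJ^2,\qquad J^1|_{y=0}=0.
\]
For $|r|\le7$, we claim that $V=\Lambda^rP$ satisfies
\begin{equation}\label{block}
\cD:=\cD(V)\le C\Gamma,\qquad \Gamma:=\|\Lambda^{r-1}J^0\|+\|\Lambda^rJ^1\|+\|\Lambda^rJ^2\| .
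\end{equation}
The operator $B=[\mathbb B,\Lambda^r]\partial_x\Lambda^{-r}$ has order $0$. So the energy identity and Gronwall's lemma give
\begin{equation}\label{E}
E^2:=\sup_t|V|_2^2+\|V_y\|^2+\eps\|V_x\|^2\le C\Gamma\cD .
\end{equation}

It remains to bound $\|\Lambda V\|$. Let $R=\Lambda^2(\Lambda-\partial_y)^{-2}$, that is,
\[
RV(y)=\int_0^\infty\Lambda^2y'e^{-\Lambda y'}V(y+y')\,dy' .
\]
On $y>0$, $RV$ depends only on the values of $V$ in $y>0$, and $R$ commutes with $\partial_y$. We can therefore estimate it by means of extension by zero. For $i\le2$, the operator $\partial_y^iR$ has order $i$. By Lemma \ref{calc}(ii), $[\mathbb B,R]$ and $[\mathbb B_y,R]$ have order $-1$. Also $\|\Lambda(1-R)V\|\le2\|V_y\|$.

The function $f=RV$ solves
\[
f_t+\mathbb Bf_x-\eps f_{xx}=J+\eps^{1/2}\partial_xR\Lambda^rJ^2,
\]
where
\[
J=R\big(\Lambda^rJ^0+BV+\partial_y(\Lambda^rJ^1+\kappa V_y)\big)+[\mathbb B,R]V_x .
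\]
Using $\partial_y([\mathbb B,R]V_x)=[\mathbb B_y,R]V_x+[\mathbb B,R]V_{xy}$, we find
\begin{equation}\label{J}
\|\Lambda^{-1}J\|\le C(\Gamma+\cD),\qquad \|\Lambda^{-2}J_y\|\le C(\Gamma+E).
\end{equation}

Now differentiate $I(t)=\pm\langle f_y,\Lambda^{-4}f_x\rangle$, which satisfies $|I|\le CE^2$. No integration by parts in $y$ is needed. After integration in time, the terms are as follows.
\begin{itemize}
\item By \eqref{J}, the terms with $J$ contribute at most $C(\Gamma+E)\cD+CE(\Gamma+\cD)$.
\item The terms with $\eps$ contribute at most $CE^2+C\Gamma E$.
\item The transport terms equal
\[
\mp\langle\mathbb B_yf_x,\Lambda^{-4}f_x\rangle\pm\langle f_y,\partial_x[\mathbb B,\Lambda^{-4}]f_x\rangle.
\]
The second one contributes at most $CE^2$, by Lemma \ref{calc}(iii).
\end{itemize}
For the first transport term, write $\pm\mathbb B_y=\mathbb E-C_0(1-\chi)$ with $\mathbb E\ge\sigma$, as before. Now $\chi$ is a fixed cutoff supported in $\cO_\pm$ and equal to $1$ on $\mathcal U_\pm$. The function $(1-\chi)\Lambda^{-2}f_x=[\Lambda^{r-2}\partial_xR,\chi]P$ has norm at most $C\|\Lambda^{1/4}V\|$. Commuting $\Lambda^{-2}$ with $\mathbb B_y$ by Lemma \ref{calc}(iii), we conclude that
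\[
\sigma\|\Lambda^{-2}f_x\|^2\le C(\Gamma+E)(\Gamma+\cD)+C\rho^{-3/4}\cD^2 .
\]
By \eqref{lam} and \eqref{par},
\[
\|\Lambda V\|\le2\|V_y\|+\rho\|V\|+\|\Lambda^{-2}f_x\|\le3E+\|\Lambda^{-2}f_x\|.
\]
Together with \eqref{E} and Young's inequality, this proves \eqref{block} for large $\rho$.

(2) {\it The coupling.} Let $D_{12}$, $D_3$ and $D_4$ be the $\cD$-norms of the three blocks of $\sS_jW$. Apply \eqref{block} with $r=-j$, $-j-1$ and $1-j$, and put the coupling terms into $J^0$. Since $\mu=\kappa$, the term with $\partial_yW_3$ is absent. Since $h_y$ vanishes on the wall, $|h_y|\le C\delta$ for $y\le2\delta$. We may thus replace $h_y$ in the fourth equation by a coefficient bounded by $C\delta$. By Lemma \ref{calc},
\[
D_{12}\le C(\Gamma_j+D_4),\qquad D_3\le C(\Gamma_j+D_{12}),\qquad D_4\le C\Gamma_j+(C\delta+C_\delta\rho^{-3})D_3 .
\]
For small $\delta$ and then large $\rho$, these inequalities give the result.
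\end{proof}

\subsection{Estimate near the zeros}

\begin{lem}\label{near}
If $\delta$ is small and $\rho$ is large, then
\[
\|(\tilde Z^\flat,\tilde Z^\flat_y,\phi^\flat,\tilde a^\flat)\|_{L^2((0,T)\times\supp(1-\theta))}\le(C\delta+C_\delta\rho^{-1/8})\cR .
\]
\end{lem}

\begin{proof}
We drop the superscript and set $W=(\tilde u,\tilde h,\phi,\tilde a)$. Equation \eqref{aux} gives $\phi_y=\xi_{yy}=0$ on the wall, so $W$ satisfies the boundary conditions of Lemma \ref{wall}.

(1) {\it Cutoffs and a rough bound.} Split $\supp(1-\theta)$ into the interior pieces $\mathcal K_\pm\cap\{y\ge\delta/2\}$ and the wall pieces $\mathcal K_\pm\cap\{y\le\delta/2\}$. If $\mu\ne\kappa$, the wall pieces are empty for small $\delta$. For one piece, choose cutoffs $\chi_0,\dots,\chi_7$ with values in $[0,1]$ such that
\begin{itemize}
\item $\chi_0=1$ on the piece, and $\chi_{j+1}=1$ on $\supp\chi_j$;
\item $\partial_y\chi_j=0$ on the wall;
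\item their supports are as in Lemma \ref{int} or Lemma \ref{wall}, respectively.
\end{itemize}
Apply $\Lambda^{-3}$ to \eqref{aux}. By Lemma \ref{calc}(iii) and the energy identity, $\|\Lambda^{-3}\xi\|+\|\Lambda^{-3}\xi_y\|\le C\cR$. Hence
\begin{equation}\label{rough}
\|\Lambda^{-3}(\chi_7W)\|\le C_\delta\cR .
\end{equation}

(2) {\it The source terms.} In $\cO$, system \eqref{four} reads
\[
\cP W=\big(F_1+r_1,\ \ F_2+r_2,\ \ u_{xy}\xi,\ \ F_3-(L_\kappa h)\xi+2\eps h_x\xi_x\big).
\]
Here we use the monotonicity to eliminate $\xi$ through
\[
\xi=\frac{\dot u-\tilde u}{u_y}.
\]
Let $c$ denote coefficients supported in $\supp\chi_j$ and bounded by $C_\delta$ in $C^{n_0-3}$. Then $\cP(\chi_jW)=\chi_j\cP W+[\cP,\chi_j]W$ is a sum of terms of the following kinds:
\begin{enumerate}
\item[(a)] in the first three components, $\chi_jF_i$, $c\dot u$ and $\eps c\dot u_x$;
\item[(b)] in the fourth component, $\eps c\dot u$ and $\eps\partial_x(c\dot u)$;
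\item[(c)] in the fourth component, $G^3=\chi_j\big(F_3-(L_\kappa h)\dot u/u_y\big)$;
\item[(d)] $(\partial_x\chi_j)\mathbb AW$, $(\mathbb N\partial_y^2\chi_j+\eps\partial_x^2\chi_j)W$, $-2\partial_y(\mathbb N\partial_y\chi_j\,W)$ and $-2\eps\partial_x(\partial_x\chi_j\,W)$;
\item[(e)] in the first two components, $c\phi$ and $c\tilde a$; in any component, $c\tilde u$ and $\eps\partial_x(c\tilde u)$.
\end{enumerate}
In (b), (d) and (e), the terms written as $y$- or $x$-derivatives are placed in $G^1$ or $G^2$. All other terms except (c) are placed in $G^0$. Note that $G^1$ vanishes on the wall.

By \eqref{epsx}, the terms (a) contribute at most $C_\delta\rho^{-1}\cR$ to $\Gamma_j$. By \eqref{lam} and \eqref{par},
\begin{equation}\label{epsl}
\eps^{1/2}\lambda\le2\rho^{-1/2}(1+\eps|k|),\qquad \eps^{1/2}\lambda\le1+\eps^{1/2}|k|\lambda^{-1}.
\end{equation}
The first inequality and \eqref{epsx} show that the terms (b) contribute at most $C_\delta\rho^{-1/2}\cR$. In (d) and (e), the weight in $\sS_j$ of the receiving component exceeds that of the unknown by at most one power of $\Lambda$. For the terms in $G^1$, the two weights are equal. By Lemma \ref{calc}(i), these terms contribute at most $C_\delta I_j$, where
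\[
I_j=\|(1+\eps^{1/2}\Lambda)\sS_j(\chi_{j+1}W)\| .
\]
Finally, $\|G^3\|+\|G^3_y\|\le C_\delta\cR$. For a wall piece we also have $\|G^3\|\le C\delta\cR$, by Poincar\'e's inequality, because $F_3$ and $\dot u$ vanish on the wall.

(3) {\it Iteration.} Let $N_j=\cD(\sS_j(\chi_jW))$. Lemmas \ref{int} and \ref{wall} give
\[
N_j\le C_\delta I_j+(C_\delta\rho^{-1/8}+C\delta\rho^{-j})\cR,\qquad 0\le j\le6 .
\]
The second inequality in \eqref{epsl} shows that $I_j\le2N_{j+1}$ for $j\le5$. By \eqref{rough},
\[
I_6\le2\|\Lambda^{-4}(\chi_7W)\|\le C_\delta\rho^{-1}\cR.
\]
Descending from $j=6$, we get $N_1\le C_\delta\rho^{-1/8}\cR$, and then $N_0\le(C\delta+C_\delta\rho^{-1/8})\cR$. On the piece, $N_0$ controls $\tilde Z$, $\tilde Z_y$, $\phi$ and $\tilde a$ in $L^2$. There are at most four pieces, so the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
Set $\xi=\theta\xi^\sharp+(1-\theta)\xi^\flat$. This function vanishes on the wall. Where both displacements are defined, $\xi^\sharp-\xi^\flat=\tilde a^\flat/h$. Therefore
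\[
\xi_y=\theta\,\frac{\tilde h^\sharp}h+(1-\theta)\phi^\flat+\theta_y\frac{\tilde a^\flat}h .
\]
Let $\tau'=C\delta+C_\delta\rho^{-1/8}+CT^{1/2}$. By Lemmas \ref{away} and \ref{near} and by \eqref{hardy}, $\xi$ is bounded by $C\tau'\cR$ in $L^2_{t,x}L^\infty_y$. From \eqref{good},
\begin{align*}
\dot Z&=\theta\tilde Z^\sharp+(1-\theta)\tilde Z^\flat+\xi Z_y,\\
\dot Z_y&=\theta\tilde Z_y^\sharp+(1-\theta)\tilde Z_y^\flat+\xi Z_{yy}+\big(\theta\tilde h^\sharp/h+(1-\theta)\phi^\flat\big)Z_y .
\end{align*}
Hence $\|\dot Z\|_X\le C\tau'(\|F\|_w+\|\dot Z\|_X)$. Choose $\delta$, and then $\rho$, so that $C\tau'\le\frac12\min(1,\tau)$ under \eqref{par}. The theorem follows with $T_\tau=\rho^{-9/4}$ and $\eps_\tau=\rho^{-3}$.
\end{proof}

\section{Approximation scheme and convergence}

In this section we prove Theorem \ref{main}, with $n_*=n_0+2$. We write $\partial^\gamma_{\rm tan}$ for derivatives in $(t,x)$, and set
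\[
[Y]_{j,l}=\sum_{|\gamma|\le j,\ i\le l}\|\partial^\gamma_{\rm tan}\partial_y^iY\|_w .
\]
The unknowns $Y$ below are defined for $-1<t<T$ and vanish for $t<0$. For such functions the Sobolev and product inequalities hold with constants independent of $T\le1$.

\subsection{The zero-th order approximate solution}

Define the formal time derivatives at $t=0$ by
\[
Z_{j+1}=\mathsf N\partial_y^2Z_j-\sum_{i=0}^j\binom jiQ(Z_i,Z_{j-i}).
\]
By \eqref{hardy} and induction, $Z_j\in H_1^{6n+8-2j}(\Omega)$ for $1\le j\le2n+1$. The compatibility conditions in (H1) state that $Z_0,\dots,Z_{2n+1}$ satisfy the wall conditions. Put
\[
Z^a=\sum_{j=0}^{2n+1}\frac{t^j}{j!}Z_j,\qquad f^a=Z^a_t-\mathsf NZ^a_{yy}+Q(Z^a,Z^a).
\]
Then $Z^a-Z_\infty$ is a polynomial in $t$ with coefficients in $H_1^{2n+6}$. The error $f^a$ is a polynomial in $t$ with coefficients in $H_1^{2n+4}$, and it is divisible by $t^{2n+1}$. We extend $f^a$ by zero to $t<0$.

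\subsection{The regularized problem}

For $0<\eps\le1$ we look for $Z=Z^a+Y$, where $Y$ satisfies the wall conditions and
\begin{equation}\label{reg}
Y_t-\mathsf NY_{yy}-\eps Y_{xx}=-f^a-Q(Z,Z)+Q(Z^a,Z^a),\qquad Y|_{t<0}=0 .
\end{equation}
For fixed $\eps$ this is a semilinear parabolic problem. Put $\|Y\|_E=[Y]_{2n,1}+[Y_x]_{2n,0}$. By \eqref{hardy} and the algebra property of $H^{2n}_{t,x}$, the right-hand side of \eqref{reg} is a continuous quadratic map from this norm to $[\,\cdot\,]_{2n,0}$.

Suppose that a source $F$ is supported in $t\ge t_1$. By the energy identity, the solution of the heat equation on the left of \eqref{reg} satisfies
\[
\|Y\|_E\le C_\eps(t_2-t_1)^{1/2}[F]_{2n,0}\quad\text{on }(-1,t_2).
\]
Given a solution of \eqref{reg} up to a time $t_1\ge0$, extend it past $t_1$ by higher order reflection. Then solve for a correction supported in $t\ge t_1$ by the contraction principle. The length of this step depends only on $\eps$, the data, and a bound for $\|Y\|_E$ up to time $t_1$.

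Thus the solution continues in $[0,1]$ as long as $\|Y\|_E$ stays bounded. By maximal regularity for the heat equation, $\partial^\gamma_{\rm tan}Y\in\mathcal E_T$ for $|\gamma|\le2n$.

\subsection{Estimates of the approximate solutions}

\begin{lem}\label{unif}
There are $T,\eps_0,C>0$ such that, for $\eps\le\eps_0$, the solution of \eqref{reg} exists on $(0,T)$ and
\[
[Y]_{2n,1}\le1,\qquad \|Y\|_{H^n_1((0,T)\times\Omega)}\le C .
\]
\end{lem}

\begin{proof}
Assume that $[Y]_{2n,1}\le1$ on $(0,T')$, where $T'\le T$. The constants below do not depend on $\eps$ or $T'$.

(1) {\it Normal derivatives.} We claim that $[Y]_{2n-2l,\,l+1}\le C$ for $0\le l\le n-1$. Suppose this holds for some $l\le n-2$, and put $j=2n-2l\ge4$. For $i\le l$:
\begin{itemize}
\item $\partial_y^iZ$ and $\partial_y^i\partial_y^{-1}Z_x$ are bounded in $L^\infty_yH^{j-1}_{t,x}$;
\item $(1+y)\partial_y^iZ_x$ and $(1+y)\partial_y^iZ_y$ are bounded in $L^2_yH^{j-1}_{t,x}$.
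\end{itemize}
Since $H^{j-1}_{t,x}$ is an algebra, solving \eqref{reg} for $Y_{yy}$ gives $[Y_{yy}]_{j-2,l}\le C$. This proves the claim.

In particular, $\|Y\|_{H^n_1}\le C$. As $n\ge n_0+2$, Sobolev embedding gives the first line of \eqref{adm} with a uniform $M$. The second line holds if $T$ is small, because $Z|_{t=0}=Z_0$. So $Z$ is $M$-admissible.

(2) {\it Tangential derivatives.} Equation \eqref{reg} can be written as
\[
\cL^\eps_ZY=-f^a-\cA(Y)Z^a_x+\cA(\partial_y^{-1}Z^a_x)Y_y .
\]
For $|\gamma|\le2n$, it follows that $F^\gamma=\cL_Z^\eps\partial_{\rm tan}^\gamma Y$ is the sum of $\partial^\gamma_{\rm tan}$ of the right-hand side and constant multiples of
\[
\cA(\partial_{\rm tan}^{\gamma'}Z)\,\partial_{\rm tan}^{\gamma-\gamma'}Y_x,\qquad
\cA(\partial_y^{-1}\partial_{\rm tan}^{\gamma-\gamma'}Y_x)\,\partial_{\rm tan}^{\gamma'}Z_y,\qquad 0<\gamma'\le\gamma .
\]
In each product, every occurrence of $Y$ carries at most $2n$ tangential derivatives, and the two factors carry at most $2n+1$ together. So one factor carries at most $2n-2$, and we estimate it in $L^\infty_{t,x}$. The other is estimated in $L^2_{t,x}$. In $y$, we estimate the matrix in $L^\infty$ and the vector in the weighted $L^2$ norm. This gives
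\[
\sum_{|\gamma|\le2n}\|F^\gamma\|_w\le C_* .
\]
Apply Theorem \ref{lin} with $\tau=1/(2C_*)$. If $T\le T_\tau$ and $\eps\le\eps_\tau$, we obtain $[Y]_{2n,1}\le\frac12$. Moreover, \eqref{epsx} gives $\|Y\|_E\le C/\eps$.

The norm $[Y]_{2n,1}$ on $(0,T')$ is continuous in $T'$ and tends to zero with $T'$. The lemma follows from a continuity argument and Subsection 4.2.
\end{proof}

\subsection{Existence and uniqueness for the nonlinear problem}

Let $\eps\to0$. By Lemma \ref{unif}, a subsequence of the solutions $Y$ converges weakly in $H^n_1$, and in $C^2$ on compact subsets of $[0,T]\times\overline\Omega$. This suffices to pass to the limit in \eqref{reg}, since $\partial_y^{-1}$ integrates from the wall. The limit $Z=Z^a+Y$ solves \eqref{mhd}--\eqref{bc} and is $M$-admissible. The same sets $\cO_\pm$ and the same cutoff $\theta$ serve for all nearby data. So $T$ and the bounds are locally uniform.

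Let $Z'$ be another solution in the same class, and put $\dot Z=Z-Z'$. Then
\begin{equation}\label{diff}
\cL_Z^0\dot Z=-\cA(\dot Z)Z'_x+\cA(\partial_y^{-1}Z'_x)\dot Z_y ,
\end{equation}
and the right-hand side is bounded by $C'\|\dot Z\|_X$ in $\|\cdot\|_w$. If the initial data agree, apply Theorem \ref{lin} with $\tau=1/(2C')$ on successive short time intervals. This gives $\dot Z=0$.

For two nearby data, $C'$ is uniform. The function $\dot Z-\dot Z(0)$ belongs to $\mathcal E_T$, and
\[
\|\cL_Z^0\dot Z(0)\|_w\le C\|\dot Z(0)\|_{H^2_1}.
\]
After decreasing $T$, Theorem \ref{lin} and \eqref{diff} give \eqref{lip}. The proof of Theorem \ref{main} is complete. \qed

\section{Sharpness of the condition}

We now prove Theorem \ref{sharp}. The unstable mode is a viscous and sheared relative of the resistive kink mode of plasma physics \cite{Coppi}. We glue it to an outer solution in the manner of \cite{GD}.

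By rescaling $y$ we may assume $\mu=\kappa=1$. By the symmetry $h\to-h$ we may assume $\beta<0$. For a shear flow, $\cL=\cL^0_{Z^s}$, so the linearized equations are \eqref{abc} with $\eps=0$.

\begin{lem}\label{mode}
There are $\omega>0$, $\zeta\in\mathbb C$ and smooth functions $\Psi,A$ on $\R$, with $(\Psi',A')\not\equiv0$, such that
\begin{equation}\label{inner}
\begin{cases}
(\omega+i\alpha Y)\Psi'-i\alpha\Psi-i\beta YA'+i\beta A=\Psi''',\\
(\omega+i\alpha Y)A-i\beta Y\Psi=A'' .
\end{cases}
\end{equation}
Moreover, $(\Psi,A)$ decays rapidly as $Y\to-\infty$, and $(\Psi,A)-\zeta(\alpha Y-i\omega,\ \beta Y)$ decays rapidly as $Y\to+\infty$, together with all derivatives.
\end{lem}

\begin{proof}
(1) {\it Reduction.} Let $\Delta=\alpha^2-\beta^2<0$, $b=\beta/\Delta>0$ and $w=\omega+\eta^2$. Differentiate the first equation of \eqref{inner} once and the second twice, and take the Fourier transform in $Y$. In terms of
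\[
P=\alpha\widehat{\Psi''}-\beta\widehat{A''},\qquad S=i\,\widehat{(\alpha A'-\beta\Psi')},
\]
we have $\Delta\widehat{\Psi''}=\alpha P+\beta\eta S$ and $\Delta\widehat{A''}=\beta P+\alpha\eta S$. The equations become
\[
P'=\frac w\Delta(\alpha P+\beta\eta S),\qquad \eta S'-S=\frac w\Delta(\beta P+\alpha\eta S).
\]
The substitution $(P,S)=e^{\frac\alpha\Delta(\omega\eta+\eta^3/3)}(p,s)$ turns them into
\begin{equation}\label{ps}
p'=bw\eta s,\qquad \eta s'-s=bwp .
\end{equation}

(2) {\it Shooting.} We find $\omega>0$ and a smooth even solution of \eqref{ps} with $p(0)=1$ and
\begin{equation}\label{decay}
|p|+|s|\le C(1+\eta^2)e^{-b|\eta|^3/3}.
\end{equation}
By rescaling $\eta$, $\omega$ and $s$, we may take $b=1$ in this step. Put $s=\eta r-\omega p$. Then \eqref{ps} follows from the regular system
\[
p'=w\eta s,\qquad r'=p+\omega ws,\qquad p(0)=1,\quad r(0)=0 .
\]
Its solution has $p$ and $s$ even.

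For $\eta>0$ we have $p'=w\eta s$ and $(s/\eta)'=wp/\eta^2$. So the quadrants $\{p,s>0\}$ and $\{p,s<0\}$ are forward invariant. Let $\mathcal I_+$ and $\mathcal I_-$ be the sets of $\omega\ge0$ for which the solution enters the first and the second of them, respectively, at some $\eta>0$. These sets are disjoint and open in $[0,\infty)$.

For $\omega=0$ the system is $p'=\eta^4r$, $r'=p$, so $0\in\mathcal I_+$. For large $\omega$, put $\eta=\vartheta/\omega$, $r=\omega^2r_1$ and $s=\omega s_1$. As $\omega\to\infty$, the system converges to
\[
p'=\vartheta s_1,\qquad r_1'=s_1,\qquad s_1=\vartheta r_1-p.
\]
Its solution is $s_1=-\cosh\vartheta$, $p=\cosh\vartheta-\vartheta\sinh\vartheta$. Both are negative at $\vartheta=2$, so all large $\omega$ belong to $\mathcal I_-$.

By connectedness, some $\omega>0$ lies in neither set. For this value, $ps\le0$ on $(0,\infty)$. The functions $z_\pm=p/\eta\pm s$ then satisfy
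\[
|z_+|\le|z_-|,\qquad z_-'=-wz_--z_+/\eta.
\]
Hence $|z_-|\le C\eta e^{-\eta^3/3}$ for $\eta\ge1$, which proves \eqref{decay}.

(3) {\it Return to the variable $Y$.} The hypothesis $|\beta|>|\alpha|$ means that $b>|\alpha/\Delta|$. By \eqref{decay} and the differential equations, $P$ and $S$ are therefore Schwartz functions. They define Schwartz functions $\Psi''$ and $A''$, not both zero.

Define $\Psi$ and $A$ by integrating twice from $-\infty$. Then $\alpha A'-\beta\Psi'$ is the inverse transform of $-iS$, since the two functions have the same derivative and vanish at $-\infty$. So the differentiated equations hold, and \eqref{inner} follows by integration from $-\infty$.

At $+\infty$, the functions $\Psi$ and $A$ are affine up to rapidly decaying errors. Inserting the affine parts in the second equation of \eqref{inner} and comparing powers of $Y$ shows that they equal $\zeta(\alpha Y-i\omega,\beta Y)$ for some $\zeta$.
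\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $Z^s=(u^s,h^s)$, and let $Z^s(0)$ be affine on $|y-y_0|\le d$, where $0<d<y_0$. For a large integer $k$, set
\[
\mathrm E=e^{ik(x-u_*t)+\omega k^{2/3}t},\qquad T_k=\frac{m+2}\omega\,k^{-2/3}\log k .
\]
Define two pairs of potentials $(\dot\psi,\dot a)$:
\[
\Pi^{\rm in}=k^{-1/3}\mathrm E\,(\Psi,A)\big(k^{1/3}(y-y_0)\big),\qquad
\Pi^{\rm out}=\zeta\mathrm E\,\big(u^s-u_*-i\omega k^{-1/3},\ h^s\big).
\]
By \eqref{inner}, $\Pi^{\rm in}$ solves \eqref{abc} with zero right-hand sides $F_i$ for the affine background. Since $u^s$ and $h^s$ solve the heat equation, direct substitution shows that $\Pi^{\rm out}$ does so for the background $Z^s$.

Let $\chi(y)$ be a cutoff supported in $|y-y_0|<d$ and equal to $1$ near $y_0$. Put
\[
\dot Z^k=k^{-m-1}\operatorname{Re}\,\partial_y\big(\chi\,\Pi^{\rm in}+(1-\chi)\mathbf 1_{\{y>y_0\}}\Pi^{\rm out}\big).
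\]
The function in parentheses is smooth and vanishes near the wall.

On $|y-y_0|\le d$ we have $\partial_t^jZ^s(0)=\partial_y^{2j}Z^s(0)=0$ for all $j\ge1$. Thus, for $t\le T_k$, the background differs there from the affine profile by $O(k^{-\infty})$, with all derivatives. Also $|\mathrm E|\le k^{m+2}$ for $t\le T_k$. By Lemma \ref{mode}, on $\supp\chi'$ we have
\[
\Pi^{\rm in}=O(k^{-\infty})\ \text{ for }y<y_0,\qquad \Pi^{\rm in}-\Pi^{\rm out}=O(k^{-\infty})\ \text{ for }y>y_0,
\]
again with all derivatives. Hence $\cL\dot Z^k$ is supported in $|y-y_0|\le d$, and it is $O(k^{-\infty})$ in $H^m_1((0,T_k)\times\Omega)$.

Finally, $\|\dot Z^k(0)\|_{H^m_1}\le Ck^{-1}$. On the other hand, integrating over $T_k-k^{-2/3}<t<T_k$ and over a layer of width comparable to $k^{-1/3}$ around $y_0$ gives
\[
\|\dot Z^k\|_{L^2((0,T_k)\times\Omega)}\ge c\,k^{-m-1}\,k^{m+2}\,k^{-1/3}\,k^{-1/6}=c\,k^{1/2}.
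\]
This proves the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AWXY} R. Alexandre, Y.-G. Wang, C.-J. Xu and T. Yang, Well-posedness of the Prandtl equation in Sobolev spaces, J. Amer. Math. Soc. 28 (2015), 745--784.
\bibitem{BVW} J. Bedrossian, V. Vicol and F. Wang, The Sobolev stability threshold for 2D shear flows near Couette, J. Nonlinear Sci. 28 (2018), 2051--2075.
\bibitem{CM} X. L. Chen and P. J. Morrison, Resistive tearing instability with equilibrium shear flow, Phys. Fluids B 2 (1990), 495--507.
\bibitem{Coppi} B. Coppi, R. Galv\~ao, R. Pellat, M. Rosenbluth and P. Rutherford, Resistive internal kink modes, Sov. J. Plasma Phys. 2 (1976), 533--535.
\bibitem{DWZ} W. Deng, J. Wu and P. Zhang, Stability of Couette flow for 2D Boussinesq system with vertical dissipation, J. Funct. Anal. 281 (2021), 109255.
\bibitem{DG} H. Dietert and D. G\'erard-Varet, Well-posedness of the Prandtl equations without any structural assumption, Ann. PDE 5 (2019), Paper No. 8.
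\bibitem{GD} D. G\'erard-Varet and E. Dormy, On the ill-posedness of the Prandtl equation, J. Amer. Math. Soc. 23 (2010), 591--609.
\bibitem{GP} D. G\'erard-Varet and M. Prestipino, Formal derivation and stability analysis of boundary layer models in MHD, Z. Angew. Math. Phys. 68 (2017), Paper No. 76.
\bibitem{LWX} W.-X. Li, D. Wu and C.-J. Xu, Gevrey class smoothing effect for the Prandtl equation, SIAM J. Math. Anal. 48 (2016), 1672--1726.
\bibitem{LX} W.-X. Li and R. Xu, Well-posedness in Sobolev spaces of the two-dimensional MHD boundary layer equations without viscosity, arXiv:2106.01563.
\bibitem{LY} W.-X. Li and T. Yang, Well-posedness of the MHD boundary layer system in Gevrey function space without structural assumption, SIAM J. Math. Anal. 53 (2021), 3236--3264.
\bibitem{LWXY} C.-J. Liu, D. Wang, F. Xie and T. Yang, Magnetic effects on the solvability of 2D MHD boundary layer equations without resistivity in Sobolev spaces, J. Funct. Anal. 279 (2020), 108637.
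\bibitem{LXY} C.-J. Liu, F. Xie and T. Yang, MHD boundary layers theory in Sobolev spaces without monotonicity. I. Well-posedness theory, Comm. Pure Appl. Math. 72 (2019), 63--121.
\bibitem{LXY2} C.-J. Liu, F. Xie and T. Yang, A note on the ill-posedness of shear flow for the MHD boundary layer equations, Sci. China Math. 61 (2018), 2065--2078.
\bibitem{MW} N. Masmoudi and T. K. Wong, Local-in-time existence and uniqueness of solutions to the Prandtl equations by energy methods, Comm. Pure Appl. Math. 68 (2015), 1683--1741.
\bibitem{OS} O. A. Oleinik and V. N. Samokhin, {\it Mathematical Models in Boundary Layer Theory}, Chapman \& Hall/CRC, 1999.
\bibitem{WXY} Y.-G. Wang, F. Xie and T. Yang, Local well-posedness of Prandtl equations for compressible flow in two space variables, SIAM J. Math. Anal. 47 (2015), 321--346.
\bibitem{ZW} M. Zhang and Z. Wu, Linear ill-posedness of three-dimensional MHD boundary layer equations, arXiv:2609.14532.
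\end{thebibliography}

\end{document}
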